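\documentclass[12pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{define}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\pf}{\noindent {\bf Proof: }}
\newcommand{\enpf}{\hfill $\Box$ \vspace{.2in}}
\newcommand{\step}[1]{\medskip \noindent {\bf #1}}

\begin{document}

\title{A Short Proof of the Classification of\\ Four-Body Convex Central Configurations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Corbera, Cors, and Roberts that the convex
central configurations of four positive masses form a graph over an explicit three-dimensional
domain~$D$.  Each pair of opposite sides of the quadrilateral determines a value of the multiplier in
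Dziobek's equations.  As the angle between the diagonals opens, one value falls and the other rises, and
they agree exactly once.  The proof shows that the graph is real analytic on all of~$D$, kites included,
and it applies with the same domain to other power-law potentials.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Point masses form a {\em central configuration} when their gravitational accelerations point toward the
center of mass and are proportional to their distances from it.  Planar configurations of this kind are
the shapes that can rotate rigidly in the Newtonian $n$-body problem; see~\cite{moeckel} for an
introduction.  This paper concerns four bodies at the vertices of a strictly convex quadrilateral, which
we call a {\em convex} configuration.

One line of research fixes the masses and asks for the shape.  MacMillan and Bartky~\cite{Mac} found a
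convex central configuration for all positive masses and each cyclic order, and Xia~\cite{Xia} simplified
their existence proof.  Albouy, Fu, and Sun~\cite{AFS} showed that equal masses at the ends of a diagonal
force a symmetry.  A recent preprint of Tomar~\cite{tomar} gives a proof that the masses and the cyclic
order determine the convex central configuration up to similarity.

A second line of research asks which shapes are central for some positive masses.  After studies of the
co-circular~\cite{CR} and trapezoidal~\cite{trap} cases, Corbera, Cors, and Roberts~\cite{CCR} answered
this question for all convex quadrilaterals.  They describe a quadrilateral by the distances $1,a,b,c$
from its vertices to the crossing point of the diagonals, and by the angle~$\theta$ at that point.  Their
main result, Theorem~3.6 of~\cite{CCR}, says that the suitably labeled convex central configurations form
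the graph of a differentiable function $\theta=f(a,b,c)$ over an explicit domain~$D$.  Their proof, the
only one we know of, eliminates the multiplier~$\lambda$ from Dziobek's equations to obtain one equation
$F=0$.  Three lemmas on $D$ and its six faces produce an interval of possible angles.  The sign of $F$ at
the endpoints is then computed in six cases, and $\partial F/\partial\theta$ is shown to be negative by
regrouping and comparing four polynomial expressions.

Here we keep the multiplier.  Dziobek's equations give two formulas for~$\lambda$, one for each pair of
opposite sides, and each formula is monotone in the lengths of its two sides.  Opening the angle~$\theta$
lengthens one pair, shortens the other, and leaves the diagonals unchanged.  The two values
of~$\lambda$ therefore move in opposite directions.  A single identity, equation~(\ref{eq:key}), yields
both this monotonicity and the fact that the two values cross.  It replaces the six sign computations and
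the derivative estimate, and the faces of $D$ need not be studied at all.  The domain arises from one
comparison: the longest side, made as short as possible, must be shorter than both diagonals.

From~\cite{CCR} we take the coordinates, the angle called $\theta_0$ below, and the factorizations
(\ref{eq:id1}) and~(\ref{eq:id2}) with their use in showing $c\le a$ and $b\le 1$.  As in that paper, the
root is obtained from monotonicity and the intermediate value and implicit function theorems.  Dziobek's
equations and the formulas for~$\lambda$ are classical.  Everything we use beyond standard calculus is
proved below.

Section~2 derives Dziobek's equations and restates them as the equality of two multipliers.  Section~3
sets up the coordinates and the domain and proves the theorem.  Section~4 discusses other potentials.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Equations for Four-Body Convex Central Configurations}
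%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let $q_1,q_2,q_3,q_4\in\mathbb{R}^2$ be consecutive vertices of a strictly convex quadrilateral, and put
$r_{ij}=\|q_i-q_j\|$ and $s_{ij}=r_{ij}^{-3}$.  The diagonals have lengths $r_{13}$ and $r_{24}$.  For
masses $m_i$ with sum $M$ and center of mass $\bar q$, the configuration is central when the acceleration
$\sum_{j\ne i}m_js_{ij}(q_j-q_i)$ of each body equals $\lambda M(\bar q-q_i)$, with a common
constant~$\lambda$.  Since $M(\bar q-q_i)=\sum_{j\ne i}m_j(q_j-q_i)$, and since we do not prescribe the
masses, we adopt the following form of the definition.

\begin{define}
A configuration is {\em central} if there are masses $m_1,\dots,m_4>0$ and $\lambda\in\mathbb{R}$ with
\begin{equation}
\sum_{j\ne i} m_j\,(s_{ij}-\lambda)\,(q_j-q_i)\;=\;0,\qquad i=1,\dots,4.
\label{eq:cc}
\end{equation}
\end{define}

This property is unaffected by isometries, scaling, and relabeling.

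\subsection{Dziobek's equations}

The next lemma goes back to Dziobek~\cite{dzio} and to MacMillan and Bartky~\cite{Mac}, and it is also the
starting point of~\cite{CCR}.  We include a proof for completeness, deriving~(\ref{eq:rank}) as in
Section~2 of~\cite{AFS}.

\begin{lemma}
A convex configuration is central if and only if some $\lambda\in\mathbb{R}$ satisfies
\begin{gather}
s_{13},\,s_{24}\;<\;\lambda\;<\;s_{12},\,s_{23},\,s_{34},\,s_{14},
\label{eq:signs}\\[0.05in]
(s_{12}-\lambda)(s_{34}-\lambda)\;=\;(s_{13}-\lambda)(s_{24}-\lambda)\;=\;(s_{14}-\lambda)(s_{23}-\lambda).
\label{eq:dzio}
\end{gather}
\label{Lemma:Dziobek}
\end{lemma}

\pf
Write the crossing point of the diagonals as a convex combination of $q_1,q_3$ and also of $q_2,q_4$, and
subtract.  This gives numbers $\Delta_1,\Delta_3>0>\Delta_2,\Delta_4$ with $\sum\Delta_j=0$ and
$\sum\Delta_jq_j=0$.  For fixed~$i$, the three vectors $q_j-q_i$ span the plane, so every linear relation
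among them is a multiple of $\sum_{j\ne i}\Delta_j(q_j-q_i)=0$.  With $z_j=\Delta_j/m_j$,
system~(\ref{eq:cc}) therefore says that there are numbers $t_i$ with $s_{ij}-\lambda=t_iz_j$ for
$j\ne i$.  Because $s_{ij}=s_{ji}$, the ratio $t_i/z_i$ cannot depend on~$i$.  Hence (\ref{eq:cc}) holds
if and only if, for some $\sigma\in\mathbb{R}$,
\begin{equation}
s_{ij}-\lambda\;=\;\sigma z_iz_j\qquad\mbox{for all } i\ne j.
\label{eq:rank}
\end{equation}
These equations imply~(\ref{eq:dzio}).  If $\sigma\ge0$, they make every side at least as long as every
diagonal, whereas the triangle inequality at the crossing point gives $r_{12}+r_{34}<r_{13}+r_{24}$.  So
$\sigma<0$, and (\ref{eq:signs}) follows.

Conversely, assume (\ref{eq:signs}) and~(\ref{eq:dzio}).  Put $w_{ij}=|s_{ij}-\lambda|>0$,
$y_1=\sqrt{w_{12}w_{13}/w_{23}}$, and $y_j=w_{1j}/y_1$ for $j=2,3,4$.  Then $y_2y_3=w_{23}$, while
(\ref{eq:dzio}) gives $y_2y_4=w_{14}w_{23}/w_{13}=w_{24}$ and $y_3y_4=w_{14}w_{23}/w_{12}=w_{34}$.  Thus
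$y_iy_j=w_{ij}$ for all $i\ne j$, and the positive masses $m_j=|\Delta_j|/y_j$ satisfy~(\ref{eq:rank})
with $\sigma=-1$.
\enpf

The first and last products in~(\ref{eq:dzio}) have positive factors.  Comparing them, we obtain the
familiar fact that in a convex central configuration
\begin{equation}
r_{12}\;\ge\;r_{14},\,r_{23}\qquad\Longrightarrow\qquad r_{14},\,r_{23}\;\ge\;r_{34}.
\label{eq:opposite}
\end{equation}

\subsection{A multiplier for each pair of opposite sides}

Set
$$
d=\min\{r_{13},r_{24}\},\qquad p=\max\{s_{13},s_{24}\}=d^{-3},\qquad \delta=|s_{13}-s_{24}|.
$$
Call a convex configuration {\em admissible} if all four sides are shorter than~$d$, that is, if
$s_{12},s_{23},s_{34},s_{14}>p$.

For $x,y>p$, the equation $(x-\lambda)(y-\lambda)=(s_{13}-\lambda)(s_{24}-\lambda)$ is linear
in~$\lambda$, and its only solution is
\begin{equation}
L(x,y)\;=\;\frac{xy-s_{13}s_{24}}{x+y-s_{13}-s_{24}}\,.
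\label{eq:L}
\end{equation}
As $\{s_{13},s_{24}\}=\{p,\,p-\delta\}$, the denominator is $(x-p)+(y-p)+\delta>0$, and subtracting $p$
from the fraction turns its numerator into $(x-p)(y-p)$.  Therefore
\begin{equation}
\boxed{\;\frac{1}{L(x,y)-p}\;=\;\frac{1}{x-p}+\frac{1}{y-p}+\frac{\delta}{(x-p)(y-p)}\;}
\label{eq:key}
\end{equation}
The right-hand side exceeds both $1/(x-p)$ and $1/(y-p)$, and its partial derivatives in $x$ and $y$ are
negative.  Consequently,
\begin{equation}
p\;<\;L(x,y)\;<\;\min\{x,y\},\qquad \frac{\partial L}{\partial x}>0,\qquad \frac{\partial L}{\partial y}>0.
\label{eq:Lprops}
\end{equation}
For an admissible configuration we define the two multipliers
$$
\lambda_1=L(s_{12},s_{34})\qquad\mbox{and}\qquad\lambda_2=L(s_{14},s_{23}).
$$

\begin{lemma}
A convex configuration is central if and only if it is admissible and $\lambda_1=\lambda_2$.
\label{Lemma:Two}
\end{lemma}

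\pf
We apply Lemma~\ref{Lemma:Dziobek}.  Condition~(\ref{eq:signs}) implies admissibility.  For an admissible
configuration, (\ref{eq:dzio}) means $\lambda_1=\lambda=\lambda_2$, and then (\ref{eq:signs}) is automatic
by~(\ref{eq:Lprops}).
\enpf

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The Convex Central Configurations as a Graph}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Coordinates along the diagonals}

After an isometry and a scaling, any convex configuration takes the form
$$
q_1=(1,0),\quad q_2=a(\cos\theta,\sin\theta),\quad q_3=(-b,0),\quad q_4=-c(\cos\theta,\sin\theta),
$$
with $a,b,c>0$ and $0<\theta<\pi$.  Then
\begin{align*}
r_{12}^2&=1+a^2-2a\cos\theta, & r_{14}^2&=1+c^2+2c\cos\theta, & r_{13}&=1+b,\\
r_{34}^2&=b^2+c^2-2bc\cos\theta, & r_{23}^2&=a^2+b^2+2ab\cos\theta, & r_{24}&=a+c.
\end{align*}
The diagonals, and with them $d$, $p$, and the function~$L$, do not depend on~$\theta$, while
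\begin{equation}
\frac{\partial r_{12}}{\partial\theta},\ \frac{\partial r_{34}}{\partial\theta}\;>\;0\;>\;
\frac{\partial r_{14}}{\partial\theta},\ \frac{\partial r_{23}}{\partial\theta}\,.
\label{eq:mono}
\end{equation}
Subtracting the formulas for adjacent sides gives
\begin{align}
r_{12}^2-r_{14}^2&=(a+c)(a-c-2\cos\theta), & r_{12}^2-r_{23}^2&=(1+b)(1-b-2a\cos\theta), \label{eq:id1}\\
r_{23}^2-r_{34}^2&=(a+c)(a-c+2b\cos\theta), & r_{14}^2-r_{34}^2&=(1+b)(1-b+2c\cos\theta). \label{eq:id2}
\end{align}
The bodies can always be labeled so that no side is longer than $r_{12}$.  The set to be described is thus
$$
E\;=\;\{(a,b,c,\theta):\ \mbox{the configuration is central and } r_{12}\ge r_{14},\,r_{23},\,r_{34}\}.
$$

\subsection{The domain $D$}

\begin{define}
Let $\ell=\sqrt{\max\{1+ac,\;a^2+b\}}$, and recall that $d=\min\{1+b,\;a+c\}$.  We set
$$
D\;=\;\{(a,b,c):\ 0<c\le a,\ \ 0<b\le1,\ \ \ell<d\,\}.
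$$
\end{define}

Remark~\ref{Rem:Same} confirms that $D$ and $E$ are the sets so named in~\cite{CCR}.  The next lemma
explains the length~$\ell$.

\begin{lemma}
Suppose that $0<c\le a$ and $0<b\le1$, and let
$$
\theta_0\;=\;\cos^{-1}\Bigl(\min\Bigl\{\frac{a-c}{2},\ \frac{1-b}{2a}\Bigr\}\Bigr).
$$
Then $\pi/3<\theta_0\le\pi/2$, and the following hold.
\begin{enumerate}
\item[{\rm (a)}] $r_{12}\ge\max\{r_{14},r_{23}\}$ if and only if $\theta\ge\theta_0$.
\item[{\rm (b)}] At $\theta=\theta_0$ we have $r_{12}=\max\{r_{14},r_{23}\}=\ell$ and
$r_{34}\le\min\{r_{14},r_{23}\}$.
\end{enumerate}
\label{Lemma:Theta0}
\end{lemma}

\pf
The two numbers in the minimum are non-negative with product $(1-c/a)(1-b)/4<1/4$, so the minimum lies in
$[0,1/2)$.  Part~(a), with equality at $\theta_0$, is read off from~(\ref{eq:id1}).  At $\theta_0$, both
expressions in~(\ref{eq:id2}) are non-negative because $\cos\theta_0\ge0$, and
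$r_{12}^2=1+a^2-\min\{a^2-ac,\;1-b\}=\ell^2$.
\enpf

\subsection{$E$ is an analytic graph over $D$}

We can now prove Theorem~3.6 of~\cite{CCR}, with analyticity in place of differentiability.

\begin{theorem}
For each $(a,b,c)\in D$, exactly one angle $\theta=f(a,b,c)$ in $(0,\pi)$ makes the configuration central.
The function $f$ extends to a real analytic function on an open set containing~$D$, and
$$
E\;=\;\{(a,b,c,f(a,b,c)):\ (a,b,c)\in D\}.
$$
In particular, $D$ is the projection of $E$ onto $abc$-space.
\label{Thm:Main}
\end{theorem}

\pf
Given $a,b,c>0$, let $J\subset(0,\pi)$ be the set of angles for which the configuration is admissible.
Let $\Omega$ be the set of triples for which $J$ is not empty.  It is open, since admissibility is an open
condition.  It contains~$D$, since at a point of~$D$ Lemma~\ref{Lemma:Theta0}(b) and $\ell<d$ give
$\theta_0\in J$.  In steps (i) and~(ii) we fix any point of~$\Omega$.  By~(\ref{eq:mono}), $J$ is an open
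interval $(\theta_-,\theta_+)$, and by Lemma~\ref{Lemma:Two}, the central angles are the zeros of
$\lambda_1-\lambda_2$ in~$J$.

\step{(i) Uniqueness:}
By (\ref{eq:Lprops}), (\ref{eq:mono}), and the chain rule,
\begin{equation}
\frac{\partial\lambda_1}{\partial\theta}\;<\;0\;<\;\frac{\partial\lambda_2}{\partial\theta}
\qquad\mbox{on } J,
\label{eq:cross}
\end{equation}
so $\lambda_1-\lambda_2$ has at most one zero.

\step{(ii) Existence:}
At $\theta_+$, one of the increasing sides $r_{12},r_{34}$ reaches~$d$.  If $\theta_+<\pi$, this is the
only way for admissibility to fail there.  If $\theta_+=\pi$, it holds because
$r_{12}+r_{34}=1+a+b+c\ge2d$ at $\theta=\pi$.  Thus $\min\{s_{12},s_{34}\}\to p$ as $\theta\to\theta_+$,
and (\ref{eq:Lprops}) forces $\lambda_1\to p$.  Since $\lambda_2-p$ is positive and increasing,
$\lambda_1<\lambda_2$ near~$\theta_+$.  In the same way, using $r_{14}+r_{23}=1+a+b+c$ at $\theta=0$, we
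get $\lambda_2\to p$ as $\theta\to\theta_-$, and so $\lambda_1>\lambda_2$ near~$\theta_-$.  The
intermediate value theorem provides a zero, which we call $f(a,b,c)$.

\step{(iii) Analyticity:}
By~(\ref{eq:L}), $\lambda_1-\lambda_2$ is real analytic on the open set of admissible $(a,b,c,\theta)$.
By~(\ref{eq:cross}), the analytic implicit function theorem applies at each of its zeros.  The resulting
local solutions agree with $f$ by~(i), so $f$ is real analytic on~$\Omega$.

\step{(iv) The graph over $D$ is $E$:}
Let $(a,b,c)\in D$.  By Lemma~\ref{Lemma:Theta0}(b), at $\theta_0$ one of $s_{14},s_{23}$ equals $s_{12}$
and the other is at most $s_{34}$.  As $L$ is symmetric and increasing, $\lambda_1\ge\lambda_2$
at~$\theta_0$, so $f(a,b,c)\ge\theta_0$ by~(\ref{eq:cross}).  Lemma~\ref{Lemma:Theta0}(a)
and~(\ref{eq:opposite}) now show that $(a,b,c,f(a,b,c))\in E$.

Conversely, let $(a,b,c,\theta)\in E$.  By~(\ref{eq:opposite}), all four expressions in (\ref{eq:id1})
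and~(\ref{eq:id2}) are non-negative.  We get $c\le a$ and $b\le1$ from~(\ref{eq:id1}) if $\cos\theta\ge0$,
and from~(\ref{eq:id2}) otherwise.  Lemma~\ref{Lemma:Theta0} then gives $\theta\ge\theta_0$, so that
$\ell=r_{12}(\theta_0)\le r_{12}(\theta)<d$, the last inequality by admissibility.  Hence $(a,b,c)\in D$,
and $\theta=f(a,b,c)$ by~(i).
\enpf

\begin{remark}
The sets $D$ and $E$ are written differently in~\cite{CCR}.  The following translation plays no part in
the proof.
\begin{enumerate}
\item The condition $\ell^2<d^2$ consists of the four inequalities
$$
ac<b^2+2b,\qquad a^2+b<(a+c)^2,\qquad 1<a^2+ac+c^2,\qquad a^2<b^2+b+1.
$$
The first two say that $-a+\sqrt{a^2+b}<c<(b^2+2b)/a$.  If $a\le1$, the fourth is automatic and the third
says $c>\frac12(-a+\sqrt{4-3a^2}\,)$.  If $a>1$, the third is automatic and the fourth says
$b>\frac12(-1+\sqrt{4a^2-3}\,)$.  With $c\le a$ and $b\le 1$, these are the two pieces $D_1$ and $D_2$ of
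Definition~3.3 in~\cite{CCR}.

\item In~\cite{CCR}, the set $E$ is defined by $r_{13},r_{24}>r_{12}\ge r_{14},r_{23}\ge r_{34}$ and
$F=0$, where
$$
F=(r_{24}^3-r_{14}^3)(r_{13}^3-r_{12}^3)(r_{23}^3-r_{34}^3)
 -(r_{12}^3-r_{14}^3)(r_{24}^3-r_{34}^3)(r_{13}^3-r_{23}^3).
$$
This is our set~$E$ by Lemma~\ref{Lemma:Two} and~(\ref{eq:opposite}), because putting the two multipliers
over a common denominator gives
$$
\lambda_1-\lambda_2\;=\;
\frac{F\,\prod_{i<j}s_{ij}}{(s_{12}+s_{34}-s_{13}-s_{24})(s_{14}+s_{23}-s_{13}-s_{24})}\,.
$$
\end{enumerate}
\label{Rem:Same}
\end{remark}

\begin{remark}
The proof also recovers the lower bound on $f$ and the boundary values found in~\cite{CCR}.
\begin{enumerate}
\item Step (iv) gives $f\ge\theta_0>\pi/3$ on~$D$.  If $c=a$ or $b=1$, then $\theta_0=\pi/2$, and at this
angle the pairs $\{r_{12},r_{34}\}$ and $\{r_{14},r_{23}\}$ coincide.  So $f=\pi/2$ and the configuration
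is a kite.

\item The inequalities $\ell\le r_{12}<d$ of step (iv) can be written as
$$
0\;\le\;\cos\theta_0-\cos f\;<\;\frac{d^2-\ell^2}{2a}\,.
$$
On the closure $\overline D$ we have $2a\ge a+c\ge\ell\ge1$, so $\theta_0$ and the right-hand side are
continuous there.  A point of $\overline D$ with $\ell<d$ has $b,c>0$, since $\ell\ge\max\{1,a\}$, and so
lies in~$D$.  Thus $\ell=d$ on $\overline D\setminus D$, and setting $f=\theta_0$ on this set extends $f$
continuously to~$\overline D$.
\end{enumerate}
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Conclusion}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Steps (i) and~(ii) give a form of the classification that needs no labeling convention.  Pin two segments
together at an interior point of each, and regard them as the diagonals of a quadrilateral.  If some angle
between them makes every side shorter than both segments, then exactly one angle makes the quadrilateral
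central.  Otherwise no angle does.

The Newtonian law entered only through the fact that $r^{-3}$ is analytic with negative derivative.
Theorem~\ref{Thm:Main} therefore holds, with the same proof and the same domain~$D$, when
$s_{ij}=s(r_{ij})$ for any analytic function $s$ on $(0,\infty)$ with $s'<0$; one simply takes $p=s(d)$.
This covers $s(r)=r^{-\alpha}$ for every $\alpha>0$, and in particular the relative equilibria of four
point vortices with positive circulations ($\alpha=2$).

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
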